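\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Nn}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\bHF}{\overline{\operatorname{HF}}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Rigid constellations revisited]{Rigid constellations revisited:\\ a short proof and a correction}
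\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerman extended the pinching theorem of Ekeland and Lasry to prequantization
spaces and, by means of rigid constellations, to arbitrary closed contact
manifolds. We give short proofs of both extensions. The first is obtained as
stated. The second bounds the number of closed Reeb orbits from below by a rank
defined over $\Z/2$, and an example on $S^7$ shows that it is false in that form.
We prove the bound, in the full pinching range, over every prime field whose
characteristic divides none of the multiplicities of the orbits being counted. In
particular, it always holds over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a classical multiplicity result.

\begin{Theorem}[\cite{EL}]
Suppose that a convex body in $\R^{2n}$ with $C^2$ boundary contains a ball of
radius $r$ and lies in the concentric ball of radius $R<\sqrt2\,r$. Then its
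boundary has at least $n$ geometrically distinct closed characteristics.
\end{Theorem}

In \cite{Ke}, Kerman recast this as a statement about contact forms $f\lambda_0$
for which $\max f/\min f$ is small, and extended it in two directions, neither of
which requires a symplectic filling. We reprove both extensions and correct the
second. All references to \cite{Ke} are to the arXiv version.

Closed Reeb orbits are counted up to time shift, and a $k$-fold cover of a simple
orbit is an orbit of \textbf{multiplicity} $k$. Two orbits are \textbf{distinct}
if neither is an iterate of the other, and \textbf{geometrically distinct} if
their images are disjoint.

\subsection{Prequantization spaces}
Let $M\to Q$ be a prequantization circle bundle over a closed connected symplectic
manifold of dimension $2n$. Let $\lambda_Q$ be its Boothby--Wang form, whose Reeb
orbits are the fibres and have period $2\pi$, and let $\alpha$ be the free
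homotopy class of a fibre. The following is \cite[Theorem 1.6]{Ke}.

\begin{Theorem}\label{preq}
If $f>0$ and $\max f<2\min f$, then $f\lambda_Q$ has at least $n+1$ distinct
closed Reeb orbits in class $\alpha$ with period in
$\Ii=[2\pi\min f,\,2\pi\max f]$.
\end{Theorem}

\subsection{Rigid constellations}
Now let $(M,\lambda_0)$ be any closed contact manifold and $\alpha$ any free
homotopy class. Write $T_0$ for the least period of a closed Reeb orbit of
$\lambda_0$, and $T_\alpha$ for the least period in class $\alpha$. Given a period
$T$ in class $\alpha$, let $T^+\le\infty$ be the infimum of the larger periods in
that class, and put
\[
\widehat T=\min\{T^+,\ T_0+T_\alpha\}.
\]

\begin{Definition}[\cite{Ke}]
The set $\Cc$ of orbits in class $\alpha$ with period at most $T$ is a
\textbf{rigid constellation} if these orbits are simple and $T<\widehat T$.
\end{Definition}

If its orbits are nondegenerate, $\Cc$ generates a Floer complex over $\Z$, which
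is recalled in Section \ref{ranksec}. Let $\rank_p\Cc$ be the dimension of its
homology over $\F_p$, and $\rank_0\Cc$ the dimension over $\Q$. Kerman's rank is
$\rank_2\Cc$. The main theorem is the following.

\begin{Theorem}\label{main}
Let $\Cc$ be a nondegenerate rigid constellation and let $\lambda=f\lambda_0$,
where $f>0$ and
\begin{equation}\label{pinch}
\frac{\max f}{\min f}<\frac{\widehat T}{T}.
\end{equation}
Assume that the closed Reeb orbits of $\lambda$ in class $\alpha$ with period in
$\Ii=[T_\alpha\min f,\,T\max f]$ are nondegenerate. Then they are distinct, and
their number $N$ satisfies
\[
N\ge\rank_p\Cc
\]
for $p=0$ and for every prime $p$ that divides none of their multiplicities.
\end{Theorem}

Under the same hypotheses, \cite[Theorem 1.12]{Ke} asserts that $N\ge\rank_2\Cc$
with no condition on multiplicities. Theorem \ref{main} gives this inequality
whenever none of the $N$ orbits is an even cover, for instance when $\alpha$ is
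primitive. It also gives it whenever the integral homology of $\Cc$ has no
$2$-torsion, since then $\rank_2\Cc=\rank_0\Cc$. We do not prove the unrestricted
assertion, because it is false.

\begin{Theorem}\label{counter}
There are contact forms $\lambda_0$ and $\lambda$ on $S^7$ and a constellation
$\Cc$ that satisfy the hypotheses of Theorem \ref{main}, with $\rank_2\Cc=4$ and
$N\le2$.
\end{Theorem}

The gap in \cite{Ke} is in the use of Proposition 2.19 there. Its list of boundary
components leaves out chains that contain a cylinder between two multiply covered
orbits of $\lambda$, and no transversality is available to exclude them.

\subsection{Geometrically distinct orbits}
In Theorems \ref{preq} and \ref{main} the right endpoint of $\Ii$ is less than
twice the left one, so different orbits are automatically distinct. Suppose that
two of them have the same image. They are then iterates $\gamma^k$ and
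$\gamma^{k+l}$, with $k,l\ge1$, of an orbit $\gamma$ of period at most $|\Ii|/l$.
The class $\beta$ of $\gamma$ satisfies $\beta^k=\beta^{k+l}=\alpha$. Hence
$\alpha$ is not primitive, and $l\alpha=0$ in $H_1(M;\Z)$. If $\alpha$ is central
in $\pi_1(M)$, as the trivial class and the fibre class are, then $\alpha^l$ is
trivial. Let $|\alpha|$ be the order of $\alpha$ in $\pi_1(M)$ in the central
case, and in $H_1(M;\Z)$ otherwise. Then $l\ge|\alpha|$, which proves the
following.

\begin{Corollary}
The orbits in Theorems \ref{preq} and \ref{main} are geometrically distinct if
$\alpha$ is primitive, if $|\alpha|=\infty$, or if the pinched form has no closed
orbit of period at most $|\Ii|/|\alpha|$ whose class is a proper root of $\alpha$.
\end{Corollary}

The corresponding clause in \cite{Ke} uses the order in $\pi_1(M)$ for every
$\alpha$. The argument given there cancels $\beta^k$, which is not valid for
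conjugacy classes in general. We claim that version only when the cancellation is
valid.

\subsection{Related works}
The outline of the proof of Theorem \ref{main} is Kerman's. One squeezes a
Hamiltonian adapted to $\lambda$ between two radial ones and factors a
continuation map through it, following an idea of Chekanov \cite{Ch}. Three steps
are done differently.
\begin{enumerate}
\item The cut-off \eqref{G} allows the two radial Hamiltonians to be rescalings of
each other. Their complexes then coincide, and the continuation map is homotopic
to the identity. This replaces the tuning conditions, the cost estimates and the
stepwise invariance argument of \cite{Ke}. Rescaling itself is a familiar tool in
symplectic homology; see for example \cite{Gu}.
\item The $C^0$-bound follows from a gradient bound and the positivity of the
action. It needs only Hofer's theorem on finite energy planes, in place of the
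compactness theory of long holomorphic cylinders. The energy estimate we use is
that of Albers, Fuchs and Merry \cite{AFM}.
\item Of the circle symmetry we keep only a subgroup $\Z/p$ that acts freely on
the orbits. Transversality is then routine, even at multiple covers. Passing to
cyclic subgroups is an old device in equivariant topology. For the difficulties
caused by actions that are not free, see \cite{HHM}.
\end{enumerate}

The proof of Theorem \ref{preq} combines the neck stretching of \cite{AM,AH}, also
used in \cite{Ke}, with a Borsuk--Ulam argument in the style of Fadell and
Rabinowitz \cite{FR}. Albers, Gutt and Hein \cite{AGH} prove a variant in which
$n$ is replaced by the $\Z/2$-cuplength of $Q$. That number can be larger than
$n$, but for the quadric threefold it is smaller, which is why we work with
orientations. Related results appear in \cite{Gu,GG} for fillable manifolds, and
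in \cite{St} for localized perturbations of Zoll forms.

The example in Theorem \ref{counter} modifies the plugs of \cite{Ci} and
\cite[\S5]{Ke}. Its local model is the one used to split handles in Morse theory
with boundary \cite{BNR}.

\section{Floer theory in a short action window}

Let $W=(0,\infty)\times M$, with first coordinate $r$ and symplectic form
$\omega=d(r\lambda_0)$. Put $S^1=\R/\Z$. For a Hamiltonian $K$ we set
\[
i_{X_K}\omega=-dK,\qquad
\Aa_K(x)=\int_{S^1}x^*(r\lambda_0)-\int_{S^1}K(x)\,dt .
\]
This action is the negative of the one in \cite{Ke}. An \textbf{orbit} of $K$ will
mean a $1$-periodic orbit in class $\alpha$. Its action equals
$\int(r\p_rK-K)\,dt$.

\subsection{Hamiltonians}
A \textbf{profile} of width $a$ and slope $b$ is a smooth function $h$ with $h=0$
on $(0,1]$, $h''>0$ on $(1,1+a)$, and $h'=b$ on $[1+a,\infty)$. Its Legendre
transform is given by $h^*(h'(\rho))=\rho h'(\rho)-h(\rho)$. It is strictly
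increasing on $[0,b]$, and
\begin{equation}\label{leg}
y<h^*(y)<(1+a)y\qquad\text{for }0<y\le b .
\end{equation}
Put $H=h(r)$ and $H^c=c\,h(r/c)$. By convexity, $H^c\le H$ for $c\ge1$.

Fix $F\ge1$ and let $\mu=(1+a)^2F$. Choose a nondecreasing function $\chi(r)$
equal to $0$ for $r\le(1+a)F$ and to $1$ for $r\ge\mu$. For $f\colon M\to[1,F]$
define
\begin{equation}\label{G}
G_f=(1-\chi(r))\,h(r/f)+\chi(r)\,h(r).
\end{equation}

\begin{Lemma}\label{ham}
We have $H=G_1\ge G_f\ge G_F\ge H^\mu$. The orbits of $G_f$ with action in $(0,b]$
correspond to the closed Reeb orbits of $f\lambda_0$ in class $\alpha$ whose
period $y$ satisfies $y<b$ and $h^*(y)\le b$. The action is $h^*(y)$, the
multiplicity is preserved, and a nondegenerate Reeb orbit gives a Morse--Bott
circle of orbits.
\end{Lemma}

\begin{proof}
The inequalities hold because $h$ is nondecreasing, $H^\mu=0$ for $r\le\mu$, and
$G_F=H$ for $r\ge\mu$.

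The set $\{r/f<1+a\}$ equals $\{G_f<h(1+a)\}$, so it is invariant under the flow.
On it $G_f=h(r/f)$ and $r\lambda_0=(r/f)\,f\lambda_0$. Thus $G_f$ is the radial
Hamiltonian of $f\lambda_0$ there, and its orbits are as described. On the
complement,
\[
r\p_rG_f-G_f=h^*(b)+r\chi'(r)\big(h(r)-h(r/f)\big)>b,
\]
so every orbit in the complement has action greater than $b$.
\end{proof}

\subsection{Compactness}
Fix a compatible almost complex structure $J_0$ that is invariant under the maps
$\psi_c(r,q)=(cr,q)$, preserves $\xi=\ker\lambda_0$, and sends $r\p_r$ to the Reeb
field. Let $\bar r$ be a large constant. A family $(K_{s,t},J_{s,t})$ of
Hamiltonians and compatible almost complex structures is \textbf{admissible} if
\[
K=0,\ J=J_0\ \text{ on }\{r\le1\},\qquad
dK=b\,dr,\ J=J_0\ \text{ on }\{r\ge\bar r\}.
\]
A \textbf{cylinder} is a solution $u\colon\R\times S^1\to W$ of
$\p_su+J(\p_tu-X_K)=0$ that converges at both ends to orbits in $\{1<r<\bar r\}$.
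Its energy is $E(u)=\int|\p_su|^2$, and
\begin{equation}\label{mono}
\frac{d}{ds}\Aa_{K_s}(u(s,\cdot))=\int_{S^1}\big(|\p_su|^2-\p_sK\big)\,dt .
\end{equation}

We use Hofer's theorem \cite[Theorem 31]{Ho}, which holds in every dimension:
\emph{if $v\colon\C\to W$ is nonconstant and $J_0$-holomorphic, and
$\int v^*d(\phi(r)\lambda_0)\le E$ for all nondecreasing $\phi$ with values in
$[0,1]$, then $\lambda_0$ has a closed Reeb orbit of period at most $E$.}

\begin{Lemma}\label{compact}
Fix $A>0$ and $E<T_0$. Consider a set of admissible data whose $s$-translates are
relatively compact in $C^\infty_{loc}$. The cylinders for these data with
$E(u)\le E$ and $\Aa_{K_s}(u(s,\cdot))\ge A$ for all $s$ lie in a fixed compact
set and have uniformly bounded derivatives.
\end{Lemma}

\begin{proof}
The function $r\circ u$ is subharmonic where it exceeds $\bar r$, so
$r\circ u\le\bar r$.

We next bound $|du|$ in a metric invariant under the maps $\psi_c$. If there is no
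bound, the usual rescaling gives cylinders $u_k$, points $z_k$ and numbers
$\epsilon_k\to0$ such that the maps $v_k(z)=u_k(z_k+\epsilon_kz)$ satisfy
$|dv_k(0)|=1$ and $|dv_k|\le2$ on discs exhausting $\C$. Put $r_k=r(v_k(0))$, and
pass to subsequences as needed.

Suppose that $r_k$ stays away from $0$. Then $v_k$ converges to a nonconstant
holomorphic plane $v$ in $\{r\le\bar r\}$ of finite $\omega$-area. Since the area
is finite, there are arbitrarily large circles in $\C$ whose images have length
tending to $0$ in the metric $\omega(\cdot,J\cdot)$. In this metric $r\lambda_0$
is bounded on $\{r\le\bar r\}$. By Stokes' theorem $v$ has area zero, a
contradiction.

Suppose instead that $r_k\to0$. Then $\psi_{1/r_k}\circ v_k$ converges to a
nonconstant $J_0$-holomorphic plane $v$. Let $\tilde\phi\ge0$ be nondecreasing
with $\tilde\phi(r)=r$ for $r\ge1$. The form $u_k^*((\tilde\phi-r)\lambda_0)$ has
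compact support, so
\[
\int_{u_k^{-1}(r\le1)}u_k^*d(\tilde\phi\lambda_0)
=\int_{u_k^{-1}(r\le1)}u_k^*\omega\le E .
\]
The first integrand is nonnegative, because $u_k$ is $J_0$-holomorphic on this
set. Given a nondecreasing $\phi\ge0$ with $\sup\phi<1$, take
$\tilde\phi(r)=\phi(r/r_k)$ for $r\le1/2$. In the limit,
$\int v^*d(\phi\lambda_0)\le E$. By scaling, this also holds when $\sup\phi=1$.
Hofer's theorem now contradicts $E<T_0$.

Thus $|du|\le C$. If a loop $u(s,\cdot)$ contains a point at which $r=r_0$ is
small, then the whole loop lies in $\{r\le C'r_0\}\subset\{r\le1\}$, where $K=0$.
Its action is then at most $C''r_0$. Hence $r_0\ge A/C''$. Elliptic regularity
bounds the higher derivatives.
\end{proof}

Call a closed interval $I\subset(0,b]$ of length less than $T_0$ a
\textbf{window}, and call a homotopy \textbf{monotone} if $\p_sK\le0$. By
\eqref{mono}, Lemma \ref{compact} applies to the cylinders of a monotone homotopy
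whose two limits have action in $I$. These cylinders are therefore compact up to
breaking in the usual sense, and they break only at orbits with action in $I$.

\subsection{Floer complexes with cyclic symmetry}
Fix a window $I$ and a prime $p$. Let $g$ be rotation of loops by $1/p$. Consider
admissible data $(K,J)$ that are independent of $s$ and $1/p$-periodic in $t$.
Assume that the endpoints of $I$ are not actions of orbits, and that the orbits
with action in $I$ form finitely many closed Morse--Bott manifolds on which
$\Z/p$ acts freely. Choose invariant Morse functions and metrics on these
manifolds. A \textbf{cascade} is a chain of negative gradient segments alternating
with nonstationary cylinders. We call the data \textbf{$p$-regular} if all spaces
of cascades are cut out transversally.

We quote the following standard Floer theory, whose proofs require only
compactness and transversality. See \cite{BO} for Morse--Bott gluing and
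orientations, and \cite[Appendix A]{Fr} for continuation with cascades.
\begin{itemize}
\item The signed count of rigid cascades is a differential on the $\F_p$-vector
space $\CF(K)$ spanned by the critical points of the Morse functions.
\item A regular monotone homotopy induces a chain map. The constant homotopy
induces the identity, and a concatenation with a long neck induces the composite.
\item A regular one-parameter family of continuation equations with fixed ends
gives a chain homotopy.
\end{itemize}
For $1/p$-periodic data all these maps commute with $g$, so they descend to
$\CF(K)/(g-1)\CF(K)$. We write $\bHF(K)$ for the homology of this quotient.

\begin{Lemma}\label{trans}
\textup{(a)} If $K$ is as above and its orbits with action in $I$ are
nondegenerate, then $(K,J)$ is $p$-regular for generic $1/p$-periodic $J$.

\textup{(b)} A $1/p$-periodic homotopy between $p$-regular data, or a family of
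such homotopies, becomes regular after a small $1/p$-periodic perturbation of the
Hamiltonians.
\end{Lemma}

\begin{proof}
The usual proofs \cite{FHS} vary the data near a generic point of a cylinder $u$.
We use points near an end of $u$, where $1<r<\bar r$. The variation can be made
$1/p$-periodic without changing its effect on $u$, provided that the rotated
cylinders $v=g^ju$, $0<j<p$, avoid this point. Since $\Z/p$ acts freely on the
orbits, $u$ and $v$ have different limits at each end.

In (b) we need $u(s,t)\ne v(s,t)$. Two different solutions of the same equation
agree only on a discrete set, by the Carleman similarity principle \cite{FHS}.

In (a) we need $u(s,t)\notin\overline{v(\R,t)}$, and we argue as in
\cite[\S4]{FHS}. This condition is open. Suppose that it fails on an open set. The
zeros of $\p_sv$ are discrete, and so are the points at which $u$ agrees with a
limit of $v$. By Baire's theorem there is a smaller open set on which
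$u(s,t)=v(\sigma(s,t),t)$, with $\sigma$ smooth and $\p_sv\neq0$. The Floer
equation gives $(\p_s\sigma-1)\p_sv+\p_t\sigma\,J\p_sv=0$, so
$\sigma=s+\mathrm{const}$. By unique continuation $u$ is an $s$-translate of $v$.
This is impossible, since their limits differ.
\end{proof}

The perturbation in (b) may violate monotonicity by an arbitrarily small amount.
This is harmless, because there is room in the inequalities $A>0$ and $E<T_0$, and
the endpoints of $I$ are not actions of orbits.

\subsection{The rank}\label{ranksec}
Let $\Cc$ be a nondegenerate rigid constellation. Choose $b\in(T,\widehat T)$, a
window $I=[A,b]$ with $A<T_\alpha$, and a profile of slope $b$ with $(1+a)^3T<b$.
By Lemma \ref{ham}, the orbits of $H$ with action in $I$ form circles $X$, one for
each orbit of $\Cc$. Their actions lie in $[T_\alpha,(1+a)T]$.

These orbits are simple. By \cite[Proposition 3.5(i)]{BO} there is therefore a
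$t$-independent $J$, equal to $J_0$ outside a small neighbourhood of them, for
which the cylinders between them are regular. Let $C$ be the free abelian group on
the circles $X$. Let $\p$ count, with the coherent signs, the cylinders that are
rigid modulo $\R\times S^1$. This is the complex that defines $\rank_p\Cc$.

The Hamiltonians of \cite{Ke} are flattened at large $r$, and the orbits created
by the flattening are discarded. By the maximum principle our cylinders never
reach that region. So $(C\otimes\F_2,\p)$ is one of the complexes that define the
rank in \cite{Ke}. We check independence of the choices in Remark \ref{indep}.

On each circle $X$ choose a $\Z/p$-invariant Morse function with $p$ maxima and
$p$ minima. After generic rotations of these functions, $(H,J)$ is $p$-regular.

\begin{Lemma}\label{twice}
$\dim\bHF(H)=2\rank_p\Cc$.
\end{Lemma}

\begin{proof}
Put $\varepsilon=g-1$, so that the group ring is
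$\Lambda=\F_p[\varepsilon]/(\varepsilon^p)$. The minima and the maxima each span a
copy of $C\otimes\Lambda$.

Each cylinder of a cascade can be rotated on its own. In a rigid cascade the
finite gradient segments are nonconstant, and on a circle the existence of such a
segment between two points is an open condition. So a rotation can be obstructed
only for the first cylinder, if the cascade starts at a minimum, or for the last
one, if it ends at a maximum. This has two consequences.

First, a rigid cascade from a maximum to a minimum contains no cylinder. These
cascades give the Morse differential of the circles, which is $\varepsilon$ for a
suitable choice of generators.

Second, a rigid cascade between minima contains exactly one cylinder, and this
cylinder is rigid modulo $\R\times S^1$. Conversely, such a cylinder leaving $X$
has exactly one rotation that starts at a given minimum of $X$. So this part of
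the differential reduces to $\p$ modulo $\varepsilon$.

Listing the minima first, the differential thus has the form
\[
d=\begin{pmatrix}P&\varepsilon\\ U&V\end{pmatrix},\qquad
P=\p+\varepsilon P_1+\cdots,\quad U=U_0+\cdots,\quad V=V_0+\cdots .
\]
The first row of $d^2=0$ reads $P^2+\varepsilon U=0$ and $\varepsilon(P+V)=0$.
Taking coefficients of $\varepsilon$ gives $U_0=-(\p P_1+P_1\p)$ and $V_0=-\p$.
Hence $d$ modulo $\varepsilon$ is conjugate to $\p\oplus(-\p)$ by the matrix
$\left(\begin{smallmatrix}1&0\\P_1&1\end{smallmatrix}\right)$.
\end{proof}

\subsection{Rescaling}
We keep the choices of Section \ref{ranksec}.

\begin{Proposition}\label{sandwich}
Let $\mu\ge1$ satisfy $(1+a)\mu T<b$. If $K$ is part of $p$-regular data and
$H\ge K\ge H^\mu$, then $\dim\bHF(H)\le\dim\bHF(K)$.
\end{Proposition}

\begin{proof}
The map $\psi_c$ carries the orbits and cylinders of $(H,J)$ to those of
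$(H^c,(\psi_c)_*J)$, and it multiplies actions by $c$. For $1\le c\le\mu$ the
circles $X$ keep their actions inside $I$, and no other orbit enters $I$.
Transporting the Morse functions as well, we get $\CF(H^c)=\CF(H)$.

Let $\beta(s)$ increase from $0$ for $s\le-1$ to $1$ for $s\ge0$. Consider the
monotone homotopies
\[
K_s=H+\beta(s)(H^c-H),\qquad J_s=(\psi_{c^{\beta(s)}})_*J,
\]
and let $\Theta_c$ be the induced endomorphism of $\bHF(H)$. The substitution
$u=\psi_{c^{\beta(s)}}\circ v$ turns the continuation equation into the Floer
equation of $(H,J)$ for $v$, plus a term of order zero supported in
$-1\le s\le0$. As $c$ varies, this is a one-parameter family with fixed ends. It
is compact up to breaking, by Lemma \ref{compact} applied to $u$. Therefore
$\Theta_\mu=\Theta_1=\mathrm{id}$.

On the other hand, the monotone homotopies
\begin{equation}\label{neck}
H+\beta(s)(K-H)+\beta(s-L)(H^\mu-K),\qquad L\ge0,
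\end{equation}
connect the homotopy that defines $\Theta_\mu$ to a concatenation with a long
neck. So the identity of $\bHF(H)$ factors through $\bHF(K)$.
\end{proof}

\begin{Remark}\label{indep}
Let $h$ and $k$ be profiles of slope $b$ and width at most $a$. Both lie between
$b(r-1-a)_+$ and $b(r-1)_+$. Hence $K=(1+a)\,k(r/(1+a))$ satisfies
$H\ge K\ge H^{(1+a)^2}$. By Proposition \ref{sandwich}, Lemma \ref{twice} and
symmetry, $h$ and $k$ give the same ranks, whichever regular $J$ is used for each.
The slope does not matter either. By the maximum principle, the profile can be
changed beyond a level where $h'>T$ and past which $J=J_0$ without changing the
complex.
\end{Remark}

\section{The proof of Theorem \ref{main}}

Rescale $\lambda$ so that $\min f=1$, and put $F=\max f$. Then
$\Ii=[T_\alpha,FT]$ and $FT<\widehat T$. Nondegenerate orbits are isolated. By the
Arzel\`a--Ascoli theorem, $N$ is finite, and no further orbit of $\lambda$ in
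class $\alpha$ has period in a small neighbourhood of $\Ii$. Choose $A<T_\alpha$
and $b\in(FT,\widehat T)$ in this neighbourhood with $b-A<T_0$. Then choose $a$ so
small that $A/(1+a)$ is also in the neighbourhood and $(1+a)^3FT<b$.

By Lemma \ref{ham} and \eqref{leg}, the orbits of $G_f$ with action in $I=[A,b]$
form exactly $N$ Morse--Bott circles. Their images are disjoint, and their actions
lie in the interior of $I$.

Let $p$ be a prime that divides none of the multiplicities. Near the image of a
circle of multiplicity $m$, choose a function $\vartheta$ with values in $\R/\Z$
such that $\dot\vartheta=m$ along the orbits. Add to $G_f$ the term
\[
\delta\,\big(\cos2\pi p(\vartheta-mt)-1\big),
\]
cut off outside a small neighbourhood of that image. Call the result $K$. It is
$1/p$-periodic in $t$. For small $\delta>0$, each circle is replaced by $2p$
nondegenerate orbits and no other orbit enters $I$, by the implicit function
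theorem (compare \cite{CFHW}). Since $p\nmid m$, the group $\Z/p$ permutes these
orbits freely. By Lemma \ref{trans}, $K$ is part of $p$-regular data, and its
quotient complex has dimension $2N$.

The added terms are nonpositive, and they are supported where $G_f>0=H^\mu$. So
$H\ge K\ge H^\mu$ for small $\delta$, where $\mu=(1+a)^2F$. Lemma \ref{twice} and
Proposition \ref{sandwich} give
\[
2\rank_p\Cc=\dim\bHF(H)\le\dim\bHF(K)\le2N .
\]
For the rational bound, take a prime $p$ larger than all the multiplicities and
use $\rank_0\Cc\le\rank_p\Cc$. \qed

\section{The proof of Theorem \ref{preq}}

This proof uses only Lemmas \ref{ham} and \ref{compact} from above. Let
$\lambda_0=\lambda_Q$, $T=T_0=2\pi$, $\min f=1$ and $F=\max f$. Choose $a$ and $b$
with $(1+a)FT<b<2T$. Then $I=[h^*(T),h^*(FT)]$ is a window. The orbits of $G_f$
with action in $I$ correspond exactly to the Reeb orbits that we wish to count. We
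may assume that they form finitely many circles.

For a constant $c\in[1,F]$, the orbits of $G_c$ with action in $I$ form a single
Morse--Bott copy $M_c$ of $M$. We take $J=J_0$ throughout, with $J_0$ invariant
under the circle action on $M$.

\medskip
\noindent\textbf{Step 1. A cobordism.}
Fix $\ell\ge1$. Consider the path of monotone homotopies that first runs through
$H+\beta(s)(G_c-H)$ for $1\le c\le F$, and then, as in \eqref{neck}, through
\[
H+\beta(s)(G_f-H)+\beta(s-L)(G_F-G_f),\qquad 0\le L\le(n+1)\ell .
\]
Parametrize this path smoothly by $\sigma\in[0,1]$. Let $\Nn$ be the space of
pairs $(\sigma,u)$, where $u$ is a cylinder from $M_1$ to $M_{c(\sigma)}$, and let
$\Nn_\sigma$ be its fibres.

Each end Hamiltonian has a single action level in $I$, so there is no breaking.
Hence $\Nn$ is a compact zero set of a Fredholm section, in the usual
exponentially weighted Sobolev spaces. Rotation acts freely on $\Nn$, because the
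limits are simple. The fibre $\Nn_0$ consists of stationary cylinders. They are
regular, and they form a copy of $M$.

For $s\ll0$ the loop $u(s,\cdot)$ is embedded. A nonzero element of the cokernel
at $u$ does not vanish on any open set. It therefore pairs nontrivially with some
perturbation of the equation by a compactly supported vector field $Y(s,u)$ that
does not depend on $t$. By compactness, finitely many such fields suffice for all
of $\Nn$, and none is needed near $\sigma=0$. By Sard's theorem, a small generic
combination of them yields a compact manifold $\Nn'$, arbitrarily close to $\Nn$,
with a free circle action and with boundary $M\sqcup\Nn_1'$.

The manifold $\Nn'$ is orientable. To see this, trivialize $TW$ along the limit
orbits by the circle action. Each asymptotic operator splits into a complex linear
operator on $\xi$ and an operator, independent of $u$, on the trivial summand
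spanned by $\p_r$ and the Reeb field. Glue fixed operators onto this summand at
both ends so as to make the asymptotic operators complex linear. This changes the
determinant line by a trivial factor. The resulting operators deform linearly to
their complex linear parts, whose determinant lines are canonically oriented.

Let $e$ be the rational Euler class of the bundle $\Nn'\to\Nn'/S^1$. On $Q$ it is
a nonzero multiple of the symplectic class, so
\begin{equation}\label{euler}
\int_{\Nn_1'/S^1}e^n=\pm\int_Qe^n\ne0 .
\end{equation}

\medskip
\noindent\textbf{Step 2. A Borsuk--Ulam argument.}
Let $m$ be a common multiple of the multiplicities of the orbits of $G_f$ with
action in $I$. There is a continuous function $\varphi$ from the loop space of $W$
to $\C$ that vanishes at none of these orbits and satisfies
\[
\varphi(x(\cdot+\vartheta))=e^{2\pi im\vartheta}\varphi(x).
\]
To construct it, define it on each circle, extend it, and average over the
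rotations. Put
\[
\Psi(u)=\big(\varphi(u(\ell,\cdot)),\dots,\varphi(u(n\ell,\cdot))\big)\in\C^n .
\]
Suppose that $\Psi$ has no zero on $\Nn_1$. Then it has none on a nearby $\Nn_1'$.
There it is a nowhere vanishing section of a bundle over $\Nn_1'/S^1$ with Euler
class $\pm m^ne^n$, contrary to \eqref{euler}. So for every $\ell$ there is a
cylinder $u_\ell\in\Nn_1$ with $\Psi(u_\ell)=0$.

Let $\ell\to\infty$. By Lemma \ref{compact}, for $j=1,\dots,n$ the shifts
$u_\ell(\cdot+j\ell,\cdot)$ converge along a subsequence to solutions $v_j$ of the
Floer equation of $G_f$. As $s\to\pm\infty$, the action of $v_j(s,\cdot)$ tends to
the action $c_j^\pm\in I$ of an orbit. Since $\varphi(v_j(0,\cdot))=0$, the
solution $v_j$ is not stationary, and so $c_j^-<c_j^+$. By \eqref{mono},
$c_j^+\le c_{j+1}^-$. Thus $c_1^-<c_1^+<c_2^+<\dots<c_n^+$ are the actions of
$n+1$ different orbits. \qed

\section{The proof of Theorem \ref{counter}}

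\noindent\textbf{Step 1. A family of functions.}
For $(x,y,z)\in\R^2\times\C^2$ and small $\nu$, put $\rho=|z|^2$ and
\[
\Phi_\nu=\tfrac13x^3+x(y^2+\rho^2-2\rho+\nu)+2y^2-\rho^2 .
\]
Then
\begin{gather*}
\p_x\Phi_\nu=x^2+y^2+(1-\rho)^2-1+\nu,\\
\p_y\Phi_\nu=2y(x+2),\qquad \p_\rho\Phi_\nu=-2x(1-\rho)-2\rho .
\end{gather*}
So $\p_x\Phi_\nu>0$ outside a compact set, and every critical point has $y=0$.

A critical point of $\Phi_0$ other than the origin has $\rho>0$,
$x^2+(1-\rho)^2=1$ and $\rho=-x(1-\rho)$. Hence $\rho\le1/2$ and
$-x^3=\rho^2(2-\rho)/(1-\rho)>2\rho^2$. Its critical value $-\frac23x^3-\rho^2$ is
therefore positive.

As a function of $(x,y,\rho)\in\R^3$, $\Phi_0$ has a nondegenerate critical point
at the origin. For $\Phi_\nu$ this point moves to $\rho=\nu/2+O(\nu^2)$. Also,
critical points with $z=0$ satisfy $x^2=-\nu$. So there is a constant $c_0>0$ such
that, for small $\nu>0$, the critical points with value at most $c_0$ are:
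\begin{itemize}
\item for $\Phi_\nu$, one Morse--Bott sphere $S^3$, on which $z\ne0$;
\item for $\Phi_{-\nu}$, the two nondegenerate points $(\pm\sqrt\nu,0,0)$.
\end{itemize}
Their critical values tend to $0$ with $\nu$.

\medskip
\noindent\textbf{Step 2. A plug.}
Let $\lambda_*$ be the standard form on $S^7$. An embedded isotropic circle has a
neighbourhood in which $\lambda_*=dy+x\,d\vartheta+\kappa$, where
$\vartheta\in\R/\Z$ and $\kappa$ is the radial Liouville form on $\C^2$ \cite{We}.
Substitute $e^{i\pi\vartheta}z$ for $z$, and absorb the resulting term
$\frac\pi2\rho\,d\vartheta$ into $x\,d\vartheta$. The formula for $\lambda_*$ is
unchanged, but the coordinates are now identified by
\[
(\vartheta,z)\sim(\vartheta+1,-z).
\]
Take a box $|x|,|y|,|z|\le2\eta$ in this chart, with $\eta$ less than every period
of $\lambda_*$. Let $P$ be the box of half that size, and put $\tau=\eta/3$.

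Consider forms $\mathscr A\,dy+\mathscr B\,d\vartheta+\kappa$ that equal
$\lambda_*$ outside $P$, where $\mathscr A$ and $\mathscr B$ are functions of
$(x,y,\rho)$. A direct computation shows that such a form is contact if
\[
\Delta=(\mathscr A-\rho\mathscr A_\rho)\mathscr B_x
-(\mathscr B-\rho\mathscr B_\rho)\mathscr A_x>0,
\]
and that the $y$-component of its Reeb field is then $\mathscr B_x/\Delta$.

Let $k(x)$ be nondecreasing, equal to $x$ outside $(0,2\tau)$, and with $k'=0$
exactly on an interval around $\tau$, where $k=\tau$. Let $\zeta(y,\rho)\in[0,1]$
be a bump function equal to $1$ near $0$. Put $\mathscr B=x+\zeta\cdot(k(x)-x)$.
Then $\mathscr B_x\ge0$, with equality exactly on the compact set
$D=\{\zeta=1,\ k'=0\}$. On $D$ we have $\mathscr B=\tau$ and $d\mathscr B=0$.

Let $\mathscr A=1-\epsilon\phi$, where $\phi$ is supported inside $P$ and equals
$x$ near $D$. Then $\Delta=\mathscr B_x+\epsilon\mathscr E$, where $\mathscr E$ is
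independent of $\epsilon$ and equals $\tau$ on $D$. Fix $\epsilon>0$ so small that
$\Delta>0$.

Let $B\subset D$ be an open ball in $(x,y,z)$-space centred at $(\tau,0,0)$.
Translate and rescale the variables of $\Phi_\nu$ so that
$\{\p_x\Phi_\nu\le0\}$ lies in the interior of a fixed compact set $S\subset B$.
Cut $\Phi_\nu$ off outside a neighbourhood of $D$, and replace $\mathscr B$ by
$\mathscr B+\delta\Phi_\nu$. For small $\delta>0$ this gives a contact form
$\lambda^\nu$, and $y$ increases strictly along its Reeb flow in the box, away
from $S$.

\medskip
\noindent\textbf{Step 3. The short orbits.}
Call a closed orbit short if its period is at most $5\tau/2$. A closed orbit that
misses $P$ is an orbit of $\lambda_*$, so it is not short. A closed orbit that
meets $P$ but misses $S$ must leave $P$ through $y=\eta$. It then spends time
$\eta$ reaching $y=2\eta$, so it is not short either.

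Over $B$ the Reeb field is a multiple $1/\tau+O(\delta)$ of
$\p_\vartheta+\delta Y$. Here $Y$ is defined by
$i_Y(\epsilon\,dy\wedge dx+d\kappa)=d\Phi_\nu$. For small $\delta$, a short orbit
that meets $S$ thus stays over $B$ and makes one or two turns in $\vartheta$. In
either case it gives a $2$-periodic solution of $w'=\delta Y(w)$. By Wirtinger's
inequality such a solution is constant when $\delta$ is small.

The short orbits therefore come from the critical points $w$ of $\Phi_\nu$, taken
modulo $z\mapsto-z$. Each critical point gives an orbit with two turns and period
$2(\tau+\delta\Phi_\nu(w))$, which is nondegenerate if $w$ is. This orbit is
simple if $z\ne0$. If $z=0$, it is the double of an orbit with one turn. We fix
$\delta$ so that this description holds for all small $\nu$. It persists under
small perturbations of $\Phi_\nu$ that are even in $z$ and supported in $S$.

\medskip
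\noindent\textbf{Step 4. Conclusion.}
Let $\nu>0$ be small. Obtain $\lambda_0$ from $\lambda^\nu$ by a much smaller
perturbation of this kind that splits the sphere into nondegenerate critical
points. Let $\Cc$ be the set of resulting orbits, $T$ their largest period, and
$\alpha$ the trivial class. As $\nu\to0$, both $T_0=T_\alpha$ and $T$ tend to
$2\tau$, while $T^+\ge2(\tau+\delta c_0)$. So $\Cc$ is a nondegenerate rigid
constellation, and $\widehat T/T$ stays away from $1$.

The forms $\lambda_0$ and $\lambda^{-\nu}$ both converge to $\lambda^0$. By Gray's
theorem, $\lambda^{-\nu}$ is diffeomorphic to a form $\lambda=f\lambda_0$ with
$f\to1$ uniformly. Thus \eqref{pinch} holds for small $\nu$, and $\Ii$ shrinks to
the point $2\tau$. The only orbits of $\lambda$ that can have period in $\Ii$ are
the two nondegenerate double covers coming from $(\pm\sqrt\nu,0,0)$. Hence
$N\le2$.

Finally, $\Cc$ is a small perturbation of a Morse--Bott family of simple orbits
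with orbit space $\R P^3$. The usual Morse--Bott computation \cite{Bo} gives
$\rank_2\Cc=\dim H_*(\R P^3;\F_2)=4$. This can also be read off from Lemma
\ref{twice}, since $\bHF(H)$ does not change when the small perturbation is
undone. The orbits with action in $I$ then form the single manifold
\[
\Sigma=(\R/2\Z\times S^3)\big/\big((\vartheta,z)\sim(\vartheta+1,-z)\big).
\]
They all have the same action, so the cascade complex is the Morse complex of
$\Sigma$. Rotation by $1/2$ is the map $\vartheta\mapsto\vartheta+1$, and the
quotient of $\Sigma$ by it is $S^1\times\R P^3$. Hence
$2\rank_2\Cc=\dim H_*(S^1\times\R P^3;\F_2)=8$. \qed

\begin{Remark}
The negative gradient line of $\Phi_{-\nu}$ along the $x$-axis runs from a
critical point of index $1$ to one of index $4$. No perturbation that is even in
$z$ removes it. It is the finite-dimensional model of the multiply covered
cylinders omitted in \cite{Ke}.
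\end{Remark}

\end{document}
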